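\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\maj}{\ensuremath{\operatorname{MAJ}}}
\newcommand{\model}{\ensuremath{\maj_k \circ \maj_k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Tight Fan-in Bounds for Computing Majority\\ by Depth Two Majority Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulikov and Podolskii asked for the least $k$ such that the majority of $n$ bits has a depth two formula made of monotone threshold gates of fan-in at most~$k$, where a gate may read a variable several times. They proved that $k\ge n^{13/19-o(1)}$. We show that $k\ge n/2-o(n)$, so the answer is $\Theta(n)$. A bound of this strength was known for unweighted circuits, in which no bottom gate reads a variable twice. For these circuits we determine the leading constant: the least $k$ is $(2/3+o(1))n$, which matches a construction of Posobin. More precisely, for fixed $\eps>0$, large $n$ and bottom fan-in $k\ge(2/3+\eps)n$, the least number of unweighted bottom gates is exactly $2(n-k)+1$. The proof rests on a Hall-type theorem for covers of the middle layer of the hypercube by hyperplanes. All our lower bounds allow an arbitrary function at the top gate.
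\end{abstract}

\section{Introduction}

The subject of this paper is the computation of a large majority from smaller ones. With logarithmic depth, gates of constant fan-in are enough, as in the monotone formulas of Valiant~\cite{Val}. Kulikov and Podolskii~\cite{KP} asked how large the gates have to be when the depth is two. In their model {\model}, every gate has the form $[\sum_i w_ix_i\ge t]$ with positive integer weights of sum at most~$k$. Equivalently, a gate has at most $k$ input wires, and several of them may carry the same variable. We call a circuit \emph{unweighted} if all weights in its bottom gates are equal to one.

The main theorem of~\cite{KP} says that computing $\maj_n$ on all inputs requires $k\ge n^{13/19-o(1)}$. For unweighted circuits the same paper gives $n^{7/10-o(1)}$. The latter bound was raised to $\Omega(n^{4/5})$ by Engels, Garg, Makino and Rao~\cite{EGMR}, and then to $n/2-o(n)$ by Hrube\v{s}, Natarajan Ramamoorthy, Rao and Yehudayoff~\cite{HNRY}. The proof in~\cite{HNRY} applies a lemma of Heged\H{u}s~\cite{Heg} to a polynomial with one linear factor per gate. It needs some gate to be exactly at its threshold on each minterm, and this may fail in the presence of weights. To our knowledge, the bound of~\cite{KP} has remained the best one in the general model. On the other side, Posobin~\cite{Pos} constructed unweighted circuits with $k\le 2n/3+4$.

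A related line of work concerns the number of hyperplanes needed to slice all edges of the hypercube. Sauermann and Xu~\cite{SX} proved a linear lower bound for bounded integer coefficients, and nearly linear bounds have recently been obtained for arbitrary coefficients (see, e.g., Xie~\cite{Xie}). These results do not apply directly here. The bottom gates of a circuit for majority need to slice only the edges between the two middle layers, and a single gate of fan-in $n$ does that.

We prove the following results. The lower bounds make no assumption on the function computed by the top gate.
\begin{itemize}
\item \emph{Weighted circuits.} Every {\model} circuit computing $\maj_n$ has $k\ge n/2-o(n)$ (Corollary~\ref{cor:weighted}). This settles the order of growth in the model of~\cite{KP}. The idea is that a variable of small total weight must be pivotal for some gate on most layers of the hypercube, not only in the middle. Since a gate switches at most once along a monotone path, there must be many gates.

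\item \emph{Covers of the middle layer.} Suppose that at most $(1/2-\eps)N$ equations $|x\cap S_j|=a_j$ cover the middle layer of $\{0,1\}^N$. Replace each $S_j$ by its complement if the complement is smaller. We show that the resulting sets have no system of distinct representatives (Theorem~\ref{thm:hall}). The constant $1/2$ is best possible.

\item \emph{Unweighted circuits.} The least $k$ for which an unweighted {\model} circuit computes $\maj_n$ is $(2/3+o(1))n$ (Corollary~\ref{cor:unweighted}). This closes the gap between~\cite{HNRY} and~\cite{Pos}. In fact we find the exact trade-off between the two levels: for large $n$ and bottom fan-in $k\ge(2/3+\eps)n$, the least top fan-in is $2(n-k)+1$ (Theorem~\ref{thm:unweighted}).
\end{itemize}
We do not determine the leading constant for weighted circuits. It lies between $1/2$ and $2/3$.

Several ingredients come from earlier work. Restricting attention to the gates that read one variable, and to the values just below their thresholds, is the starting point of~\cite{KP}; a similar passage from slicing to covering appears in~\cite{SX}. The use of Heged\H{u}s's lemma for this problem, combined with results on the distribution of primes, is due to~\cite{HNRY}. The argument with a point covered by only one hyperplane follows Linial and Radhakrishnan~\cite{LR}.

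Section~\ref{sec:prelim} fixes the notation and lists the tools. Weighted circuits are treated in Section~\ref{sec:weighted}, covers in Section~\ref{sec:covers}, and unweighted circuits in Section~\ref{sec:unweighted}. Section~\ref{sec:conclusion} contains open problems. Proofs of the technical lemmas are in the Appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $[P]$ for the truth value of a predicate $P$, and $[n]$ for $\{1,\dots,n\}$. A boolean vector is identified with the set of its ones, so $\maj_n(x)=[\,|x|\ge n/2\,]$. The \emph{layer} $\binom Ur$ consists of the $r$-element subsets of~$U$.

By a \emph{depth two circuit} we mean an expression $F(G_1,\dots,G_m)$, where $F$ is any boolean function and
\[G_j(x)=\Big[\sum_{u\in x}w_{ju}\ge t_j\Big]\]
with integers $w_{ju}\ge0$ and $t_j$. Its \emph{top fan-in} is $m$ and its \emph{bottom fan-in} is $\max_j\sum_u w_{ju}$. It is \emph{unweighted} if all $w_{ju}\in\{0,1\}$. A {\model} circuit is a special case in which both fan-ins are at most~$k$. The gate $G_j$ \emph{reads} the variable $i$ if $w_{ji}>0$. The \emph{degree} of $i$ is $d_i=\sum_j w_{ji}$.

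An \emph{equation} over a set $U$ is a condition $\ell(x)=a$ on $x\subseteq U$, where $a$ is an integer and $\ell(x)=\sum_{u\in x}w_u$ with integer weights $w_u\ge0$. Its \emph{total weight} is $\ell(U)$. A family of equations, possibly with repetitions, \emph{covers} a layer if each point of the layer satisfies at least one of them.

\begin{lemma}\label{lem:cover}
Let a depth two circuit compute $\maj_n$, and let $i\in[n]$. Consider the $d_i$ equations
\[\sum_{u\in x}w_{ju}=t_j-b\qquad(j\in[m],\ 1\le b\le w_{ji})\]
over $[n]\setminus\{i\}$. The number of them satisfied by $x$ equals the number of gates with $G_j(x)\ne G_j(x\cup\{i\})$. In particular, they cover the layer $\lfloor(n-1)/2\rfloor$.
\end{lemma}
\begin{proof}
Adding $i$ changes $G_j$ exactly when $t_j-w_{ji}\le\sum_{u\in x}w_{ju}<t_j$. On the stated layer adding $i$ changes $\maj_n$, so it changes some gate.
\end{proof}

\subsection{Probabilistic Estimates}

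\begin{lemma}[Hoeffding~\cite{Hoe}]\label{lem:hoeffding}
If $Y$ is a sum of independent random variables $Y_u\in[0,b_u]$, then $\Pr[\,|Y-\mathbb EY|\ge\lambda\,]\le2\exp(-2\lambda^2/\sum_ub_u^2)$ for all $\lambda>0$.
\end{lemma}

The next lemma says that a linear form which ignores half of the variables can hardly tell nearby layers apart.

\begin{lemma}\label{lem:smooth}
Fix $\eps>0$. Let $|V|=N$, let $\ell$ be a linear form on $V$ with at most $N/2$ nonzero weights, and let $I\subseteq[\eps N,N/2]$ be an interval of integers. Let $y_s$ be uniformly distributed on $\binom Vs$.
\begin{enumerate}
\item[(a)] For any $a$, the function $f(s)=\Pr[\ell(y_s)=a]$ satisfies
\[\sum_{s,\,s+1\in I}|f(s+1)-f(s)|\le O_\eps(N^{-1/2})\sum_{s=0}^Nf(s).\]
\item[(b)] For any pairwise distinct numbers $a_s$, we have $\sum_{s\in I}\Pr[\ell(y_s)=a_s]=O_\eps(N^{1/2})$.
\end{enumerate}
\end{lemma}

\subsection{Polynomials on the Hypercube}

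We use Heged\H{u}s's lemma~\cite{Heg} (see also~\cite{HNRY}) in the following form.

\begin{lemma}\label{lem:hegedus}
Let $p$ be a prime, $0\le v<p$ and $|Z|=p+v$. If a family of equations covers $\binom Zp$ and none of their right-hand sides is divisible by~$p$, then the family has more than $v$ members.
\end{lemma}

\begin{lemma}[Alon and F\"uredi~\cite{AF}]\label{lem:af}
A real polynomial that is nonzero at exactly one point of $\{0,1\}^v$ has degree at least~$v$.
\end{lemma}

\subsection{Prime Numbers}

The first lemma below follows from Heath-Brown's bound on prime gaps~\cite{HB}. The second follows from Vinogradov's three primes theorem with prescribed ranges, in the form given by Green and Tao~\cite{GT}.

\begin{lemma}\label{lem:gaps}
Let $I\subseteq[N]$ be an interval. Then all but $o(N)$ elements of $I$ are within distance $N^{1/3}$ of a prime that belongs to~$I$.
\end{lemma}

\begin{lemma}\label{lem:vinogradov}
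Fix $0<\delta<1$. Every sufficiently large integer is a sum of primes $p_1+\dots+p_q$, with $q\in\{3,4\}$, such that $p_1+\dots+p_{b-1}+2\le\delta p_b$ for all $b\in[q]$.
\end{lemma}

\section{Weighted Circuits}\label{sec:weighted}

\subsection{Upper Bound}

We recall Posobin's construction~\cite{Pos}, keeping the size of its first block as a parameter.

\begin{lemma}\label{lem:upper}
For every integer $0\le\tau<n/2$, the function $\maj_n$ is a majority of $2\tau+1$ unweighted gates of fan-in at most $n-\tau$.
\end{lemma}
\begin{proof}
Let $t=\lceil n/2\rceil$ and $\sigma=x_{\tau+1}+\dots+x_n$. Take the gates $x_1,\dots,x_\tau$ and $[\sigma\ge t-b]$ for $b=0,\dots,\tau$. If $\sigma\ge t$, then at least $\tau+1$ gates are true. If $\sigma<t-\tau$, then at most $\tau$ gates are true and $|x|<t$. Otherwise exactly $|x|-t+\tau+1$ gates are true.
\end{proof}

With $\tau=\lfloor n/3\rfloor$ this is an unweighted {\model} circuit with $k\le2n/3+1$.

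\subsection{Lower Bound}

\begin{theorem}\label{thm:weighted}
If a depth two circuit with top fan-in $m$ and bottom fan-in at most $k\le n/2$ computes $\maj_n$, then
\[m\ge\frac{n^2}{n+2k}-o(n).\]
\end{theorem}

For $k=o(n)$ this gives $m\ge n-o(n)$, which is tight. Setting $m\le k$ gives the following.

\begin{corollary}\label{cor:weighted}
Every {\model} circuit that computes $\maj_n$ has $k\ge n/2-o(n)$.
\end{corollary}

The theorem is a consequence of a statement about covers.

\begin{lemma}\label{lem:spread}
Let $|V|=N$ and $r\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$. Suppose that $d$ equations $\ell_j(x)=a_j$, each of total weight at most $N/2$, cover $\binom Vr$. Let $\phi(s)$ be the expected number of them satisfied by a uniform point of $\binom Vs$. Then
\[\sum_{s=0}^N\phi(s)\ge N-2d-o(N),\]
where the error term depends only on~$N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
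The equations that Lemma~\ref{lem:cover} gives for a variable $i$ have total weight at most $k-1\le(n-1)/2$. Let $\phi_i$ be the corresponding function from Lemma~\ref{lem:spread}, with $N=n-1$.

Start from the empty set and add the variables in a uniformly random order. Each gate changes its value at most once. The variable $i$ added at step $s+1$ is uniform, and given $i$, the set built before that step is uniform in $\binom{[n]\setminus\{i\}}s$. Counting the expected number of changes, we get
\[m\ge\frac1n\sum_{i=1}^n\sum_{s=0}^{n-1}\phi_i(s)\ge n-\frac2n\sum_{i=1}^nd_i-o(n)\ge n-\frac{2mk}n-o(n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Discard the equations that have no solutions, so that $0\le a_j\le\ell_j(V)\le N/2$. We may assume that $d\le N/2$ and $\sum_s\phi(s)\le N$, since otherwise there is nothing to prove. Replacing $x$ by $V\setminus x$ turns our cover into a cover of the layer $N-r$ and reverses~$\phi$. So it is enough to show that $\sum_{s<r}\phi(s)\ge r-d-o(N)$. Fix $\eps>0$ and let $I$ be the set of integers $s$ with
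\[\eps N\le s\le r-d-7\eps N.\]
We will show that $\sum_{s\in I}\phi(s)\ge|I|-o(N)$. As $\eps$ is arbitrary, this suffices.

\smallskip\noindent\emph{Stage 1: solutions modulo $r-s$.}
For $s\in I$ and $y\in\binom Vs$, let $J(y)$ be the set of $j$ for which $a_j-\ell_j(y)$ is a positive multiple of $r-s$. Let $\psi(s)$ be the average of $|J(y)|$ over $\binom Vs$. If $j\in J(y)$, then $\ell_j(y)=a_j-c(r-s)$ for an integer $1\le c\le1/\eps$. For fixed $j$ and $c$ these values are distinct for distinct~$s$. By Lemma~\ref{lem:smooth}(b),
\begin{equation}\label{eq:psi}
\sum_{s\in I}\psi(s)=O_\eps(N^{3/2}).
\end{equation}

\smallskip\noindent\emph{Stage 2: layers at a prime distance.}
Let $s\in I$ be such that $p=r-s$ is prime. Note that $p\ge d+7\eps N$. We claim that
\begin{equation}\label{eq:prime}
\phi(s)\ge1-o(1)-\frac{\psi(s)}{\eps N^{0.9}}.
\end{equation}

Form $Z_0$ by taking each element of $V$ independently with probability $(p+d+2\eps N)/N$. Let $y$ be a uniform $s$-subset of $V\setminus Z_0$, or of $V$ if $|V\setminus Z_0|<s$. By symmetry, $y$ is uniform in $\binom Vs$. Let $\ell_j'$ be obtained from $\ell_j$ by dropping the weights larger than $N^{0.9}$. Fewer than $N^{0.1}$ weights are dropped, and the squares of the remaining ones sum to at most $N^{1.9}$. By Lemma~\ref{lem:hoeffding} and the union bound, with probability $1-o(1)$ we have
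\begin{equation}\label{eq:good}
p+d+\eps N\le|Z_0|\le p+d+3\eps N,\qquad \ell_j'(Z_0)\le\frac{p+d}2+2\eps N<p\quad\text{for all }j.
\end{equation}
In this event $|Z_0|+s\le r+d+3\eps N\le N$, so $y$ is disjoint from~$Z_0$.

Suppose that \eqref{eq:good} holds, that $|J(y)|\le\eps N^{0.9}$, and that $y$ satisfies no equation. Remove from $Z_0$ every element whose weight in some $\ell_j$ with $j\in J(y)$ exceeds $N^{0.9}$. At most $\eps N$ elements are removed, so the rest contains a set $Z$ of size $p+d$. The equations
\[\ell_j(z)=a_j-\ell_j(y)\]
cover $\binom Zp$, because $|y\cup z|=r$ for $z$ in this layer. Those with a negative right-hand side have no solutions. Neither do those with $j\in J(y)$, since for them $\ell_j(Z)<p$. The right-hand sides of the others are not divisible by~$p$. There are at most $d$ of them, which contradicts Lemma~\ref{lem:hegedus}.

Hence $y$ satisfies some equation unless \eqref{eq:good} fails or $|J(y)|>\eps N^{0.9}$. Markov's inequality now gives~\eqref{eq:prime}.

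\smallskip\noindent\emph{Stage 3: the other layers.}
By Lemma~\ref{lem:gaps}, for all but $o(N)$ values $s\in I$ there is $s'\in I$ such that $|s-s'|\le N^{1/3}$ and $r-s'$ is prime. We use $\phi(s)\ge\phi(s')-|\phi(s)-\phi(s')|$. By Lemma~\ref{lem:smooth}(a), the total variation of $\phi$ on $I$ is $O_\eps(N^{1/2})$. Each $s'$, and each increment of $\phi$, is used for $O(N^{1/3})$ values of~$s$. Together with \eqref{eq:psi} and \eqref{eq:prime} this gives
\[\sum_{s\in I}\phi(s)\ge|I|-o(N)-O_\eps\big(N^{1/3}(N^{0.6}+N^{1/2})\big)=|I|-o(N).\qedhere\]
\end{proof}

\section{Covers of the Middle Layer}\label{sec:covers}

For equations with weights $0$ and $1$, small covers have a combinatorial structure.

\begin{theorem}\label{thm:hall}
Fix $0<\eps<1/2$ and let $|V|=N$ be sufficiently large. Suppose that $d\le(1/2-\eps)N$ equations $|x\cap S_j|=a_j$ cover $\binom V{\lfloor N/2\rfloor}$. Let $C_j$ be the smaller of the sets $S_j$ and $V\setminus S_j$ (either one in case of a tie). Then there is $J\subseteq[d]$ such that
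\[\Big|\bigcup_{j\in J}C_j\Big|<|J|.\]
\end{theorem}

The bound on $d$ cannot be raised to $N/2$. Indeed, for $N$ divisible by $4$, take Galvin's equations $|x\cap\{j,\dots,j+N/2-1\}|=N/4$, where $j\in[N/2]$. They cover the middle layer by discrete continuity, and every $C_j$ has $N/2$ elements.

We now prove the theorem. Suppose that there is no such~$J$. By Hall's theorem, the sets $C_j$ have distinct representatives. We first fix variables for as long as this removes equations at a rate of about one per two variables. We then show that Lemma~\ref{lem:hegedus} applies to what is left.

\subsection{Normalizing a Cover}

Consider $e$ equations of the form $|x\cap S|=a$ over a set $U\subseteq V$ that cover a layer $\binom UD$. On this layer such an equation can be written as $|x\cap C|=c$ in two ways: with $(C,c)=(S,a)$ and with $(C,c)=(U\setminus S,D-a)$. We call these pairs the two \emph{sides} of the equation. Put
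\[A=D-e,\qquad B=|U|-D-e.\]
Call the cover \emph{admissible} if
\begin{enumerate}
\item $\min(A,B)\ge\eps N/8$ and $A+B\ge\eps N/2+\eps|U|$;
\item one can pick a side with $|C|\le|U|/2$ in each equation so that the picked sets have distinct representatives.
\end{enumerate}
The given cover is admissible. Fix an admissible cover with the least value of $|U|+e$. Each of its equations has a solution in $\binom UD$, since otherwise it could be deleted. Replacing $x$ by $U\setminus x$ swaps $A$ and $B$ and preserves admissibility. So we may assume that $A\ge B$, and hence $A\ge\eps N/4$.

Fix the picked sides and their representatives. Call the remaining elements of $U$ \emph{spare}, and denote their set by~$\Phi$. Then $|\Phi|\ge A+B\ge\eps N/2$. A side that was not picked has
\begin{equation}\label{eq:large}
|C|\ge|U|/2=e+(A+B)/2\ge e+\eps N/4.
\end{equation}
We record two properties of an arbitrary side $(C,c)$.
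\begin{enumerate}
\item[(P1)] If $Y\subseteq\Phi$ and $|Y|<\eps N/4$, then $C\setminus Y$ contains either a spare element or the representative of the same equation. For a picked side take the representative, and for the other side use~\eqref{eq:large}.
\item[(P2)] $|\Phi\setminus C|\ge A-c$. Indeed, the equation has a solution in the layer, so $|U\setminus C|\ge D-c$.
\end{enumerate}

Say that $Y\subseteq U$ \emph{kills} an equation if $|Y\cap C|>c$ for one of its sides.

\begin{lemma}\label{lem:reduction}
Let $0<|Y|\le\eps N/8$. Suppose that $Y$ kills each of some $K$ equations and contains no representative of the other equations. Then $2K-|Y|<-\eps|Y|$.
\end{lemma}
\begin{proof}
Assume the contrary. Set the variables of $Y$ to one and delete the $K$ equations. The remaining equations cover the layer $D-|Y|$ of $U\setminus Y$. The new parameters are
\[A'=A-|Y|+K\ge\eps N/8,\qquad B'=B+K,\]
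and $A'+B'\ge A+B-\eps|Y|$. So the first condition of admissibility holds.

In each remaining equation pick a smaller side. If it comes from a previously picked side, it keeps its representative. Otherwise it has at least $e$ elements by~\eqref{eq:large}, so a representative for it can be chosen greedily. Thus the new cover is admissible, which contradicts minimality.
\end{proof}

\subsection{Analysis}

Call a set $y\subseteq\Phi$ \emph{free} if $|y\cap C|\ne c$ for both sides $(C,c)$ of every equation. The empty set is free. Otherwise some side has $c=0$, and the single element given by (P1) kills its equation, contrary to Lemma~\ref{lem:reduction}. The main step is that a free set can be extended by a prime number of elements.

\begin{lemma}\label{lem:step}
Let $y$ be free, and let $p$ be a prime with $|y|+2\le\eps p$ and $p\le\eps^2N/100$. Then there is a free set of size $|y|+p$.
\end{lemma}
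\begin{proof}
Put $R=\lceil2p/\eps\rceil$, so that $2p\le R\le3\eps N/100$. Assume that no extension of $y$ by $p$ spare elements is free. Then the layer $\binom{\Phi\setminus y}p$ is covered by the conditions
\[|z\cap C|=c',\qquad\text{where $(C,c)$ is a side and } c'=c-|y\cap C|.\]
Choose a minimal subcover $\mathcal F$, and write its members as pairs $(C,c')$. Each member has a solution and $y$ is free, so $1\le c'\le p$. The values $c'$ of the two sides of an equation add up to $D-|y|>2p$. Hence different members come from different equations.

For a set $Z$, let $\lambda(Z)$ be the number of members of $\mathcal F$ with $|Z\cap C|\ge c'$, and let $\dfc(Z)=|Z|-\lambda(Z)$. After deleting at most one member of $\mathcal F$, we will find sets $z_0\subseteq Z_0\subseteq\Phi\setminus y$ such that $|z_0|\le p$, $|Z_0|=R$, the set $z_0$ satisfies no member of $\mathcal F$, and
\begin{equation}\label{eq:def}
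\dfc(Z)\le p\quad\text{whenever } z_0\subseteq Z\subseteq Z_0\text{ and }|Z|<2p.
\end{equation}
To verify \eqref{eq:def} we may assume that $|Z|=p+v$ with $0\le v<p$, and we need $\lambda(Z)\ge v$.

\smallskip\noindent\textbf{Case 1.} \emph{Every member has $c'<p$.}
Take $z_0=\emptyset$ and any $Z_0\subseteq\Phi\setminus y$ of size~$R$. The members counted by $\lambda(Z)$ cover $\binom Zp$. So $\lambda(Z)>v$ by Lemma~\ref{lem:hegedus}.

\smallskip\noindent\textbf{Case 2.} \emph{Some member has the form $(C_0,p)$.}
By minimality, some point $z_0$ of the layer satisfies this member and no other. In particular $z_0\subseteq C_0$. Delete this member from~$\mathcal F$. By (P2),
\[|\Phi\setminus(y\cup C_0)|\ge A-p-2|y|\ge R.\]
So we can obtain $Z_0$ by adding to $z_0$ elements of $\Phi\setminus(y\cup C_0)$.

Given $Z$, match the $v$ elements of $Z\setminus z_0$ with distinct elements of~$z_0$. For $\xi\in\{0,1\}^v$, let $z(\xi)$ be obtained from $z_0$ by swapping the pairs indicated by~$\xi$. If $\xi\ne0$, then $z(\xi)\not\subseteq C_0$. Therefore $z(\xi)$ satisfies a remaining member, and this member is counted by $\lambda(Z)$. Consider the product of the affine functions $|z(\xi)\cap C|-c'$ over the members counted by $\lambda(Z)$. It is nonzero exactly at $\xi=0$, so $\lambda(Z)\ge v$ by Lemma~\ref{lem:af}.

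\smallskip
In both cases we have~\eqref{eq:def}. We use it to contradict Lemma~\ref{lem:reduction}. The sets $Y$ below have size at most $3R\le\eps N/8$.

Suppose first that $\dfc(Z_0)\le p$. Choose $K=R-p$ members with $|Z_0\cap C|\ge c'$. For each of them add to $y\cup Z_0$ an element of $C\setminus(y\cup Z_0)$ given by (P1). The resulting set $Y$ kills the corresponding $K$ equations and contains no representative of any other equation. Since $R\le|Y|\le|y|+R+K$,
\[2K-|Y|\ge-p-|y|\ge-\eps R\ge-\eps|Y|,\]
which is impossible.

So $\dfc(Z_0)>p$. Take an inclusion-minimal $Z$ with $z_0\subseteq Z\subseteq Z_0$ and $\dfc(Z)>p$. By~\eqref{eq:def}, $|Z|\ge2p$. Removing an element lowers $\dfc$ by at most one, so $\dfc(Z)=p+1$.

We claim that no member has $|Z\cap C|=c'$. Otherwise, as $z_0$ does not satisfy this member, there is an element in $(Z\cap C)\setminus z_0$. Removing it lowers $\lambda$ and hence does not lower $\dfc$, contrary to the choice of~$Z$.

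Thus every member counted by $\lambda(Z)$ has $|Z\cap C|>c'$. The set $Y=y\cup Z$ consists of spare elements and kills $K=\lambda(Z)=|Z|-p-1$ equations. Then
\[2K-|Y|=|Z|-2p-2-|y|\ge-\eps p\ge-\eps|Y|,\]
which is again impossible.
\end{proof}

\subsection{Tuning the Parameters}

Let $\delta=\eps^2/100$. Since $\eps N/4\le D\le N$, Lemma~\ref{lem:vinogradov} gives a representation $D=p_1+\dots+p_q$, and in it $p_1+\dots+p_{q-1}\le\delta N$. Start from the empty set and apply Lemma~\ref{lem:step} with $p_1,\dots,p_{q-1}$ in turn. We obtain a free set $y$ such that $|y|\le\delta N$ and $p=D-|y|$ is prime.

We have $|y|<A$, so $e<p$. Also $|U\setminus y|=p+e+B$, so we can choose $Z\subseteq U\setminus y$ of size $p+e$. The $e$ equations
\[|z\cap S|=a-|y\cap S|\]
cover $\binom Zp$. As $y$ is free, the side $(S,a)$ shows that the right-hand side is not $0$, and the side $(U\setminus S,D-a)$ shows that it is not~$p$. Equations whose right-hand side is outside $[0,p]$ have no solutions and can be dropped. The remaining ones contradict Lemma~\ref{lem:hegedus}. This proves Theorem~\ref{thm:hall}.\qed

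\section{Unweighted Circuits}\label{sec:unweighted}

We now show that the circuits of Lemma~\ref{lem:upper} are optimal among unweighted ones.

\begin{theorem}\label{thm:unweighted}
Fix $0<\eps<1/3$, let $n$ be sufficiently large, and let $k$ be an integer with $(2/3+\eps)n\le k\le n$. The least top fan-in of an unweighted depth two circuit for $\maj_n$ with bottom fan-in at most $k$ is exactly $2(n-k)+1$.
\end{theorem}

\begin{corollary}\label{cor:unweighted}
The least $k$ for which an unweighted {\model} circuit computes $\maj_n$ is $(2/3+o(1))n$.
\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. If $k\le2n/3$, apply the theorem with $\lceil(2/3+\eps)n\rceil$ in place of~$k$. This gives $k\ge m\ge(2/3-2\eps)n-1$.
\end{proof}

The upper bound in Theorem~\ref{thm:unweighted} is also Lemma~\ref{lem:upper}. For the lower bound put $\tau=n-k$. The case $\tau=0$ is trivial, so assume that $\tau\ge1$ and that there is a circuit with $m\le2\tau$. We may assume that every gate reads some variable. Put $\theta=(1/2-\eps/4)(n-1)$. For large $n$,
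\begin{equation}\label{eq:param}
\theta\ge\tau,\qquad n-3\tau\ge3\eps n,\qquad n/2-\theta<\eps n/2.
\end{equation}

\subsection{Classifying Gates and Variables}

Let $S_j$ be the set of variables read by $G_j$. Call the gate \emph{small} if $|S_j|\le n/2$, and put $C_j=S_j$. Otherwise call it \emph{large}, and put $C_j=[n]\setminus S_j$. For a large gate, $|C_j|\ge\tau$. For a set $J$ of gates write $C(J)=\bigcup_{j\in J}C_j$.

Call a variable $i$ \emph{light} if $d_i\le\theta$, and \emph{heavy} otherwise. If $G_j$ reads $i$, then $C_j\setminus\{i\}$ is the smaller of the sets $S_j\setminus\{i\}$ and $[n]\setminus S_j$. By Lemma~\ref{lem:cover} and Theorem~\ref{thm:hall}, for each light $i$ there is a set $J_i$ of gates reading $i$ such that
\begin{equation}\label{eq:violator}
|C(J_i)\setminus\{i\}|<|J_i|.
\end{equation}
Choose each $J_i$ minimal under inclusion.

\begin{lemma}\label{lem:union}
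If $J$ is a union of some of the sets $J_i$, then $|C(J)|\le|J|$.
\end{lemma}
\begin{proof}
Put $\ex(J)=|J|-|C(J)|$. By~\eqref{eq:violator}, $\ex(J_i)\ge0$. By minimality, $\ex(J')\le0$ for every proper subset $J'$ of~$J_i$. Since $|C(\cdot)|$ is submodular, for any $J$ we have
\[\ex(J\cup J_i)\ge\ex(J)+\ex(J_i)-\ex(J\cap J_i)\ge\ex(J).\]
Now add the sets $J_i$ one at a time, starting from $\ex(\emptyset)=0$.
\end{proof}

\subsection{Analysis}

\noindent\textbf{Case 1.} \emph{Some $J_i$ consists of large gates only.}

Then $i\notin C(J_i)$, so $|J_i|>|C(J_i)|\ge\tau$. Let $\mathcal P$ be the union of those sets $J_u$ that consist of small gates only, and let $L=C(\mathcal P)$. The sets $\mathcal P$ and $J_i$ are disjoint, so Lemma~\ref{lem:union} gives $|L|\le|\mathcal P|<\tau$.

Every variable $u\notin L$ has $d_u\ge\tau$. This is clear if $u$ is heavy. If $u$ is light, then $J_u$ contains a large gate, as otherwise $u\in L$. Hence $d_u\ge|J_u|\ge\tau$.

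Each $C_j$ with $j\in J_i$ has at least $\tau-|L|>0$ elements outside~$L$. Since $|J_i|>|C(J_i)|$, some $u\notin L$ lies in more than $\tau-|L|$ of these sets. The corresponding gates do not read $u$, and neither do the gates of~$\mathcal P$. Therefore
\[m>(\tau-|L|)+|\mathcal P|+d_u\ge2\tau,\]
a contradiction.

\medskip\noindent\textbf{Case 2.} \emph{Every $J_i$ contains a small gate.}

Let $\mathcal G$ be the union of all the sets $J_i$, and let $M=C(\mathcal G)$. Suppose that $\mathcal G$ has $\alpha$ small and $\beta$ large gates, and that there are $a$ light variables. Every light variable lies in $M$, so by Lemma~\ref{lem:union}
\begin{equation}\label{eq:sizes}
a\le|M|\le\alpha+\beta\le m\le2\tau.
\end{equation}
In particular some variable lies outside~$M$. It is heavy and is read by no small gate of~$\mathcal G$. Hence
\begin{equation}\label{eq:alpha}
\alpha\le m-\theta.
\end{equation}

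For a light variable $i$, let $\beta_i$ be the number of large gates of $\mathcal G$ that read~$i$. Let $\mu_i$ be the sum of $1/|S_j|$ over the small gates of $\mathcal G$ that read~$i$. Then $\sum_i\mu_i\le\alpha$. By~\eqref{eq:violator}, each $j\in J_i$ has $|C_j|\le|J_i|$, with strict inequality for large gates. So
\begin{equation}\label{eq:light}
\mu_i+\frac{\beta_i}\tau\ge\sum_{j\in J_i}\frac1{|C_j|}\ge1,
\end{equation}
and the second inequality is strict if $J_i$ contains a large gate.

\medskip\noindent\textbf{Case 2.1.} \emph{There are few light variables: $a\le\tau$.}

Let each gate split one unit of charge equally among the variables it reads. A heavy variable receives at least $\theta/(n-\tau)$. By~\eqref{eq:light}, a light variable receives at least $\mu_i+\beta_i/(n-\tau)\ge\tau/(n-\tau)$. Thus
\[m(n-\tau)\ge(n-a)\theta+a\tau\ge(n-\tau)\theta+\tau^2,\]
that is,
\[m\ge\theta+\frac{\tau^2}{n-\tau}=2\tau+\frac{(n-2\tau)(n-3\tau)}{2(n-\tau)}-\Big(\frac n2-\theta\Big).\]
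By~\eqref{eq:param}, the middle term is at least $3\eps n/4$ and the subtracted term is less than $\eps n/2$. So $m>2\tau$, a contradiction.

\medskip\noindent\textbf{Case 2.2.} \emph{There are many light variables: $a>\tau$.}

By~\eqref{eq:alpha}, $\alpha\le2\tau-\theta\le\tau<a$. Hence $\beta\ge1$ by~\eqref{eq:sizes}, and so \eqref{eq:light} is strict for at least one~$i$.

Count the pairs $(j,u)$ where $j$ is a large gate of $\mathcal G$ and $u\in C_j$. There are at least $\beta\tau$ of them, and in each of them $u\in M$. A light $u$ occurs in $\beta-\beta_u\le\beta-\tau+\tau\mu_u$ pairs. A heavy $u$ occurs in at most $m-\theta$ pairs. Therefore
\[\beta\tau<a(\beta-\tau)+\tau\alpha+(|M|-a)(m-\theta).\]
Rearrange this and use $\beta-\tau\le\tau-\alpha$, $|M|\le2\tau$ and $m\ge\theta$:
\[\tau(\tau-\alpha)<(a-\tau)(\beta-\tau)+(|M|-a)(m-\theta)\le(a-\tau)(\tau-\alpha)+(2\tau-a)(m-\theta).\]
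In other words, $(2\tau-a)(\tau-\alpha)<(2\tau-a)(m-\theta)$. Since $a\le2\tau$, this forces $\tau-\alpha<m-\theta$. Adding~\eqref{eq:alpha} and using~\eqref{eq:param}, we get
\[m>\theta+\frac\tau2=2\tau+\frac{n-3\tau}2-\Big(\frac n2-\theta\Big)>2\tau.\]
This last contradiction proves Theorem~\ref{thm:unweighted}.\qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

The main remaining problem is whether repeating variables helps asymptotically. We conjecture that it does not, so that the least $k$ is $(2/3+o(1))n$ for weighted circuits as well. Our proof of Theorem~\ref{thm:hall} does not extend to them. The second side of a weighted equation has coefficients $1-w_u$, which may have both signs, so setting a few variables to one need not kill it.

For unweighted circuits one may ask whether Theorem~\ref{thm:unweighted} holds for all $k\ge2n/3$. This would determine the least fan-in up to an additive constant.

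Finally, our arguments use both the monotonicity of the bottom gates and the bound on their total weight. We do not know whether a linear lower bound holds for threshold gates with arbitrary real weights on at most $k$ variables.

\begin{thebibliography}{99}
\bibitem{AF} N.~Alon and Z.~F\"uredi. Covering the cube by affine hyperplanes. \emph{European J. Combin.}, 14(2):79--83, 1993.
\bibitem{EGMR} C.~Engels, M.~Garg, K.~Makino, and A.~Rao. On expressing majority as a majority of majorities. ECCC report TR17-174, 2017.
\bibitem{GT} B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.}, 171(3):1753--1850, 2010.
\bibitem{HB} D.~R. Heath-Brown. The differences between consecutive primes, III. \emph{J. London Math. Soc. (2)}, 20:177--178, 1979.
\bibitem{Heg} G.~Heged\H{u}s. Balancing sets of vectors. \emph{Studia Sci. Math. Hungar.}, 47(3):333--349, 2010.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
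\bibitem{HNRY} P.~Hrube\v{s}, S.~Natarajan Ramamoorthy, A.~Rao, and A.~Yehudayoff. Lower bounds on balancing sets and depth-2 threshold circuits. In \emph{ICALP 2019}, article~72. ECCC report TR19-026.
\bibitem{KP} A.~S. Kulikov and V.~V. Podolskii. Computing majority by constant depth majority circuits with low fan-in gates. In \emph{STACS 2017}, article~49. arXiv:1610.02686.
\bibitem{LR} N.~Linial and J.~Radhakrishnan. Essential covers of the cube by hyperplanes. \emph{J. Combin. Theory Ser. A}, 109(2):331--338, 2005.
\bibitem{Pos} G.~Posobin. Computing majority with low-fan-in majority queries. arXiv:1711.10176, 2017.
\bibitem{SX} L.~Sauermann and Z.~Xu. Nondegenerate hyperplane covers of the hypercube. \emph{Electron. J. Combin.}, 33(2), Paper 2.6, 2026.
\bibitem{Val} L.~G. Valiant. Short monotone formulae for the majority function. \emph{J. Algorithms}, 5(3):363--366, 1984.
\bibitem{Xie} X.~Xie. Slicing the hypercube requires $n^{1-o(1)}$ hyperplanes. arXiv:2612.14138, 2026.
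\end{thebibliography}

\section{Appendix: Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Choose a set $S$ of size $Q=\lfloor N/2\rfloor$ that contains all elements of nonzero weight. For $0\le b\le Q$ put
\[h_b(s)=\Pr[\,|y_s\cap S|=b\,]=\binom sb\binom{N-s}{Q-b}\Big/\binom NQ.\]
We need three facts about these functions.
\begin{enumerate}
\item For $s\in I$ we have $h_b(s)=O_\eps(N^{-1/2})$, uniformly in~$b$. This is the standard bound on the largest probability of a hypergeometric distribution (see, e.g.,~\cite[Lemma~3]{KP}).
\item $\sum_{s=0}^Nh_b(s)=\binom{N+1}{Q+1}/\binom NQ\ge1$.
\item The function $h_b$ is unimodal. Indeed, its support is an interval, on which the ratio
\[\frac{h_b(s+1)}{h_b(s)}=\frac{s+1}{s+1-b}\cdot\frac{N-s-(Q-b)}{N-s}\]
does not increase with~$s$.
\end{enumerate}
Let $\pi_b(a)$ be the probability that $\ell$ takes the value $a$ on a uniform $b$-subset of~$S$. Then
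\[\Pr[\ell(y_s)=a]=\sum_b\pi_b(a)h_b(s).\]

By the first and third facts, each $h_b$ has total variation $O_\eps(N^{-1/2})$ on~$I$. So the total variation of $f$ on $I$ is at most $O_\eps(N^{-1/2})\sum_b\pi_b(a)$. By the second fact, $\sum_b\pi_b(a)\le\sum_{s=0}^Nf(s)$. This proves~(a).

For (b), the numbers $a_s$ are distinct, so $\sum_s\pi_b(a_s)\le1$ for each~$b$. Hence the sum in question is at most $(Q+1)\cdot O_\eps(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hegedus}]
Suppose that there are at most $v$ equations $\ell_j(x)=a_j$. Write $P=\prod_j(\ell_j-a_j)$ as a multilinear polynomial. It has integer coefficients and degree at most $v$, and it vanishes on $\binom Zp$. The sum of a monomial of degree $b\le v$ over this layer is
\[\binom{p+v-b}v=\frac{(p-b+1)(p-b+2)\cdots(p-b+v)}{v!}.\]
As $v<p$, this number is $0$ modulo $p$ for $1\le b\le v$, and it is $1$ modulo $p$ for $b=0$. Summing $P$ over the layer, we see that $p$ divides the constant term $\prod_j(-a_j)$, a contradiction.
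\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
Write $p^+$ for the prime that follows a prime~$p$. Heath-Brown~\cite{HB} proved that
\[\sum_{p\le N}(p^+-p)^2=O_\eta(N^{23/18+\eta})\quad\text{for every }\eta>0.\]
So the gaps in this sum that are longer than $N^{1/3}$ have total length $O_\eta(N^{17/18+\eta})=o(N)$. Discard the elements of $I$ that lie in such gaps, as well as the last $\lceil N^{1/3}\rceil$ elements of~$I$. Every remaining element is within distance $N^{1/3}$ of the next prime, and this prime lies in~$I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vinogradov}]
Put $\gamma=\delta/20$ and let $D'$ be odd. We use the following case of~\cite[Corollary~1.7]{GT}, for the system $(u,v,D'-u-v)$ of complexity one. The number of integer pairs
\[(u,v)\in[\gamma^2D',2\gamma^2D']\times[\gamma D',2\gamma D']\]
for which $u$, $v$ and $D'-u-v$ are all prime is $(\gamma^3\mathfrak S(D')+o(1))D'^2/\ln^3D'$, where
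\[\mathfrak S(D')=\prod_{p\mid D'}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\nmid D'}\Big(1+\frac1{(p-1)^3}\Big).\]
For odd $D'$ this product is at least a positive absolute constant. So such a pair exists when $D'$ is large.

Let $D$ be the given integer. If $D$ is odd, take $D'=D$. If $D$ is even, choose an odd prime in $[\gamma^3D,2\gamma^3D]$ as the first summand and let $D'\ge D/2$ be the remainder. List the summands in increasing order. For large $D$ the first one is at least $2/\delta$. The sum of the summands before $u$, before $v$, and before $D'-u-v$ is at most $2\gamma^3D$, $3\gamma^2D$ and $3\gamma D$, respectively. On the other hand,
\[\delta u\ge10\gamma^3D,\qquad\delta v\ge10\gamma^2D,\qquad\delta(D'-u-v)\ge10\gamma D.\]
The required inequalities follow for large~$D$.
\end{proof}

\end{document}
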